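\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ejem}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{\textstyle\bigwedge}

\title{Isospectrality on forms for arbitrary holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spectrum on forms of a compact flat manifold is that of its covering torus, with multiplicities divided by the degree, if and only if every nontrivial holonomy transformation has eigenvalue $-1$. This extends a theorem of Miatello, Podest\'a and Rossetti on $\Z_2^k$-manifolds, and follows from a result on coverings of arbitrary closed Riemannian manifolds. We prove that their theorem holds unchanged for infinitely many nonabelian holonomy groups, and that all nilpotent groups of a given order occur as holonomy groups in a single isospectral family. For large $n$ we also construct more than $2^{0.7n^2}$ pairwise nonhomeomorphic flat $n$-manifolds that are isospectral on forms.
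\end{abstract}

\maketitle

\section*{Introduction}

In \cite{MPR}, Miatello, Podest\'a and Rossetti studied the Hodge Laplacian $\Delta_f$ on forms of all degrees at once. They proved that on a compact flat $n$-manifold with holonomy group $\Z_2^k$ and lattice $\Lambda$, the eigenvalue $4\pi^2\mu$ has multiplicity $2^{n-k}|\Lambda^*_\mu|$, where $\Lambda^*_\mu$ is the set of dual lattice vectors of squared length $\mu$. Hence two such manifolds are \emph{isospectral on forms}, that is, for $\Delta_f$, exactly when their covering tori are isospectral. This gave a family of $2^{(n-1)(n-2)/2}$ pairwise nonhomeomorphic manifolds isospectral on forms. On the evidence of two examples, the result is described there as valid only for the groups $\Z_2^k$. A related fact, due to Gordon and Rossetti \cite{GR}, is that dividing by an orientation reversing involution halves the multiplicities on forms of middle degree.

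Our aim is to remove both the hypothesis on the holonomy group and the hypothesis of flatness. Let $P(M)$ be the dimension of the space of parallel forms on $M$. We prove that a Riemannian covering $N\to M$ of closed manifolds, of degree $d$, satisfies $P(N)\le d\,P(M)$, and that equality forces \emph{every} multiplicity of $\Delta_f$ on $M$ to be $1/d$ times the one on $N$ (Theorem \ref{cover}). The converse fails for curved manifolds (Example \ref{warped}), but for flat manifolds the answer is complete. We give a necessary and sufficient condition for any two of them to be isospectral on forms (Theorem \ref{criterion}). The formula of \cite{MPR}, with $2^k$ replaced by the order of the holonomy group, holds if and only if every nontrivial holonomy transformation has eigenvalue $-1$. This condition can be read from the spectrum, and for $n\le13$ we determine all closed Riemannian manifolds isospectral on forms to such a manifold (Theorem \ref{balanced}).

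We then ask for which groups the theorem of \cite{MPR} holds with no condition on the representation. Among abelian groups, only the $\Z_2^k$ qualify. However, there is a nonabelian example of order $128$, and every finite $2$-group is a quotient of an example (Theorem \ref{groups}).

In the last section we show that two nilpotent groups are holonomy groups of flat manifolds isospectral on forms if and only if they have the same order (Theorem \ref{nilp}). The manifolds constructed are also isospectral on functions, as is the pair with holonomy groups $\Z_4$ and $\Z_2^2$ found by Doyle and Rossetti \cite{DR}. The statement is false for solvable groups (Example \ref{eighty}). Finally, we enlarge the family of \cite{MPR} from $2^{n^2/2-O(n)}$ to more than $2^{0.7n^2}$ members (Theorem \ref{count}). The questions that we leave open are listed in Remark \ref{open}.

\section{Preliminaries}

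All manifolds are closed and connected. We write $d_f(M,\lambda)$ for the multiplicity of $\lambda\ge0$ as an eigenvalue of $\Delta_f$ on $M$, and $Z_M(t)=\sum_\lambda d_f(M,\lambda)e^{-\lambda t}$. Even and odd forms contribute equally to $d_f(M,\lambda)$ if $\lambda>0$, and for $\lambda=0$ they differ by the Euler characteristic. The latter is multiplicative in coverings and vanishes for flat manifolds, so the multiplicity formulas below also hold for even and for odd forms separately.

For $B\in \mathrm O(n)$ let $\ext B$ be the induced map on the full exterior algebra. Then
\begin{equation}\label{det}
\tr\ext B=\det(I+B)\ge0,
\end{equation}
with equality if and only if $-1$ is an eigenvalue of $B$. If $B$ has odd order and preserves a lattice, then
\begin{equation}\label{odd}
\det(I+B)=2^{\dim\ker(B-I)},
\end{equation}
because the cyclotomic polynomials of odd index $>1$ take the value $1$ at $-1$.

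Let $G$ be a finite group. A \emph{$G$-torus} is a flat torus $T=\Lambda\backslash\R^n$ with an isometric action of $G$. We write $gx=B_gx+b_g$ and $n_g=\dim\ker(B_g-I)$. We call $T$ a \emph{Bieberbach $G$-torus} if the action is free and $g\mapsto B_g$ is injective. The compact flat manifolds with holonomy group $F$, or \emph{$F$-manifolds}, are the quotients $M=F\backslash T$ of Bieberbach $F$-tori \cite{Ch}, and $T$ is called the \emph{covering torus}. Every finite group has such a torus \cite{AK}.

Let $\Delta_0$ be the Laplacian on functions and let $K=\Lambda^*\cap\ker(B_g-I)$. Put
$$
\theta_T(g;t)=\tr\big(g^*e^{-t\Delta_0}\big)=\sum_{v\in K}e^{2\pi i\,v\cdot b_g}\,e^{-4\pi^2|v|^2t}.
$$
The heat trace of $M=F\backslash T$ on functions is $|F|^{-1}\sum_g\theta_T(g;t)$. Summing the multiplicity formula of \cite[Theorem 3.1]{MR1} over all degrees and using \eqref{det}, we get
\begin{equation}\label{heat}
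Z_M(t)=\frac1{|F|}\sum_{g\in F}\det(I+B_g)\,\theta_T(g;t).
\end{equation}
Let $K^*$ be the dual of $K$ in $\ker(B_g-I)$, and $b_g^+$ the orthogonal projection of $b_g$ to that space. Poisson summation gives
\begin{equation}\label{poisson}
\theta_T(g;t)=\frac{(4\pi t)^{-n_g/2}}{\operatorname{covol}K}\sum_{x\in K^*+b_g^+}e^{-|x|^2/4t}.
\end{equation}
In particular $\theta_T(g;t)$ is positive and determines $n_g$. It tends to $1$ as $t\to\infty$, and it is multiplicative in products of tori.

If $H\le G$ and $T$ is an $H$-torus, the \emph{induced torus} is
$$\Ind_H^GT=\{f:G\to T: f(xh)=h^{-1}f(x)\text{ for }h\in H\},$$
with the action $(gf)(x)=f(g^{-1}x)$. It is a Riemannian product of copies of $T$ indexed by $G/H$. Taking traces on the corresponding tensor product gives
\begin{equation}\label{ind}
\theta_{\Ind_H^GT}(g;t)=\prod\theta_T(x^{-1}g^\ell x;\ell t).
\end{equation}
The product is over the cycles of $g$ on $G/H$, where $\ell$ is the length of the cycle and $xH$ is one of its points. On $\Ind_1^GT$ the map $g\mapsto B_g$ is injective, and $B_g$ has eigenvalue $-1$ whenever $g$ has even order.

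\section{The spectrum on forms for arbitrary holonomy}

We shall use Chern's theorem that, on any Riemannian manifold, $\Delta_f$ commutes with every parallel endomorphism of the exterior bundle (\cite{Cn}; see also \cite{SW}). It holds because the curvature term in the Weitzenb\"ock formula lies in the algebra generated by the action of the holonomy Lie algebra.

\begin{teo}\label{cover}
Let $N$ be a closed Riemannian manifold.

\textup{(i)} Every isometry $g$ of $N$ has nonnegative trace on the space of parallel forms. If this trace is zero, then $g$ has trace zero on every eigenspace of $\Delta_f$.

\textup{(ii)} If $N\to M$ is a Riemannian covering of degree $d$, then $P(N)\le d\,P(M)$. If equality holds, then
\begin{equation}\label{divide}
d_f(M,\lambda)=\tfrac1d\,d_f(N,\lambda)\qquad\text{for all }\lambda.
\end{equation}
Conversely, \eqref{divide} implies equality whenever all harmonic forms on $N$ are parallel.
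\end{teo}

\begin{proof}
(i) We identify forms with multivectors by means of the metric. Fix $y\in N$ and let $H\subset\mathrm O(T_yN)$ be the closure of the holonomy group. Let $\tau$ be parallel transport along a path from $y$ to $gy$, and put $A=(dg_y)^{-1}\tau$. Evaluation at $y$ identifies the parallel forms with the $H$-invariants in $\ext T_yN$, and $g^*$ acts on them by $\ext A$. The projection onto the invariants is $\int_H\ext h\,dh$. Hence the trace of $g$ on parallel forms is
$$\int_H\det(I+Ah)\,dh\ \ge\ 0.$$
Suppose that it vanishes. Then $\det(I+Ah)=0$ for all $h\in H$, whatever the point $y$.

Let $\Pi(y',y):\ext T_yN\to\ext T_{y'}N$ be the kernel of the orthogonal projection onto an eigenspace. Any endomorphism $a_y$ of $\ext T_yN$ that commutes with $H$ extends to a parallel endomorphism $a$. By Chern's theorem, $a_{gy}\Pi(gy,y)=\Pi(gy,y)a_y$. Thus $(\ext\tau)^{-1}\Pi(gy,y)$ commutes with every such $a_y$. By the double commutant theorem it is a finite sum $\sum c_i\ext h_i$ with $h_i\in H$. Therefore
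$$\tr\big((\ext dg_y)^{-1}\Pi(gy,y)\big)=\sum c_i\det(I+Ah_i)=0.$$
The integral of the left side over $N$ is the trace of $g$ on the eigenspace.

(ii) Choose a finite normal covering $\widehat N\to M$, with group $G$, such that $N=G_0\backslash\widehat N$ for a subgroup $G_0$ of index $d$. Let $\chi$ be the character of $G$ on the parallel forms of $\widehat N$. By (i),
$$P(M)=\frac1{|G|}\sum_{g\in G}\chi(g)\ge\frac1{|G|}\sum_{g\in G_0}\chi(g)=\frac{P(N)}d.$$
If equality holds, then $\chi$ vanishes outside $G_0$. By (i), so does the character of each eigenspace, and the same computation gives \eqref{divide}. For the converse take $\lambda=0$.
\end{proof}

For a flat manifold $M=F\backslash T$ we put
$$Z_{M,j}(t)=\sum_{g:\,n_g=j}\det(I+B_g)\,\theta_T(g;t),\qquad w(M)=\sum_{g\in F}2^{-n_g}\det(I+B_g).$$
The next proof follows the method of Sunada \cite{Su} and of \cite{MR2}, where it is shown that each $p$-spectrum determines $|F|$ and the spectrum of $T$.

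\begin{teo}\label{criterion}
Two compact flat manifolds $M=F\backslash T$ and $M'=F'\backslash T'$ are isospectral on forms if and only if $|F|=|F'|$ and $Z_{M,j}=Z_{M',j}$ for all $j$. In that case $T$ and $T'$ are isospectral and $w(M)=w(M')$.
\end{teo}

\begin{proof}
Sufficiency is \eqref{heat}. By \eqref{poisson},
$$Z_M(t)-Z_{M'}(t)=\sum_\ell q_\ell(t^{-1/2})\,e^{-\ell^2/4t},$$
where the $q_\ell$ are polynomials and $\ell$ runs over a discrete subset of $[0,\infty)$. If some $q_\ell$ is nonzero, the first such term dominates the rest as $t\to0$. So isospectrality forces all $q_\ell$ to vanish. The terms in $t^{-j/2}$ come exactly from the elements with $n_g=j$, hence $Z_{M,j}/|F|=Z_{M',j}/|F'|$ for all $j$.

The largest $j$ with $Z_{M,j}\ne0$ is $n=\dim M$, and $Z_{M,n}=2^n\theta_T(1;t)$. Letting $t\to\infty$ we get $|F|=|F'|$, and then $\theta_T(1;t)=\theta_{T'}(1;t)$. Finally, $w(M)=\lim_{t\to\infty}\sum_j2^{-j}Z_{M,j}(t)$.
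\end{proof}

We say that $M=F\backslash T$ is \emph{balanced} if $B_g$ has eigenvalue $-1$ for every $g\ne1$. Every $\Z_2^k$-manifold is balanced, so the next result contains \cite[Theorem 2.1]{MPR}.

\begin{teo}\label{balanced}
Let $M$ be a compact flat $n$-manifold with holonomy group $F$ and lattice $\Lambda$.

\textup{(i)} The following are equivalent:
\begin{itemize}
\item[(a)] $d_f(M,4\pi^2\mu)=2^n|\Lambda^*_\mu|/|F|$ for all $\mu\ge0$;
\item[(b)] the sum of the Betti numbers of $M$ is $2^n/|F|$;
\item[(c)] $M$ is balanced.
\end{itemize}

\textup{(ii)} Let $M$ be balanced. A compact flat manifold $M'$ is isospectral on forms to $M$ if and only if $M'$ is balanced, its holonomy group has order $|F|$, and the two covering tori are isospectral.

\textup{(iii)} If $M$ is balanced and $n\le13$, then every closed Riemannian manifold isospectral on forms to $M$ is flat, and hence is as in \textup{(ii)}.
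\end{teo}

\begin{proof}
(i) Harmonic forms on a torus $T$ are parallel and $P(T)=2^n$, so (a) and (b) are equivalent by Theorem \ref{cover}. The sum of the Betti numbers of $M$ is $|F|^{-1}\sum_g\det(I+B_g)$, so (b) and (c) are equivalent by \eqref{det}.

(ii) Since $\theta_T(g;t)>0$, the manifold $M$ is balanced if and only if $Z_{M,j}=0$ for all $j<n$. Now apply Theorem \ref{criterion}.

(iii) We argue as Tanno \cite{Ta} does for functions. Let $M'$ be isospectral on forms to $M$. By Weyl's law it has dimension $n$. If $n<4$ we multiply both manifolds by a flat $4$-torus, so we may assume $4\le n\le13$.

Let $s$, $\rho$, $R$ be the scalar, Ricci and full curvature of $M'$. By Patodi \cite{Pa}, the coefficient of $(4\pi t)^{-n/2}t^2$ in the heat expansion on $p$-forms is the integral of
\begin{multline*}
\binom np\frac{5s^2-2|\rho|^2+2|R|^2}{360}-\binom{n-2}{p-1}\frac{2s^2-6|\rho|^2+|R|^2}{12}\\
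+\binom{n-4}{p-2}\frac{s^2-4|\rho|^2+|R|^2}{2}.
\end{multline*}
The sum over $p$ is $\frac{2^n}{1440}(5s^2-8|\rho|^2+23|R|^2)$. Its integral vanishes, because $Z_{M'}(t)=2^n\theta_T(1;t)/|F|$. In terms of the Weyl tensor $W$ and the traceless Ricci tensor $\rho_0$, the expression in parentheses equals
$$23|W|^2+\Big(\frac{92}{n-2}-8\Big)|\rho_0|^2+\Big(5-\frac8n+\frac{46}{n(n-1)}\Big)s^2.$$
All three coefficients are positive, so $R=0$.
\end{proof}

Call a finite group $F$ \emph{admissible} if any two $F$-manifolds with isospectral covering tori are isospectral on forms. The theorem of \cite{MPR} says that $\Z_2^k$ is admissible.

\begin{teo}\label{groups}
\textup{(i)} A finite group $F$ is admissible if and only if every $F$-manifold is balanced. In that case $F$ is a $2$-group, and all its abelian normal subgroups are elementary abelian.

\textup{(ii)} For $2$-groups whose Frattini subgroup is elementary abelian, this necessary condition is also sufficient.

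\textup{(iii)} Let $Q=\Phi/\Psi$ be a noncyclic finite $2$-group, with $\Phi$ free of finite rank, and let $\Psi^2$ be generated by the squares of the elements of $\Psi$. Then $F=\Phi/\Psi^2$ is nonabelian and admissible. In particular, every finite $2$-group is a quotient of an admissible group.
\end{teo}

\begin{proof}
(i) If all $F$-manifolds are balanced, then $F$ is admissible by Theorem \ref{balanced}. Suppose that $F\backslash T$ is not balanced, and let $S=\Ind_1^F(\R/\Z)$. Let $F$ act on $T\times S$ either diagonally or on $T$ alone. The two quotients are $F$-manifolds with the same covering torus. Their total Betti numbers are of the form $|F|^{-1}\sum_g c(g)\det(I+B_g)$, where $c(g)=2^{|F|}$ for the second action, while for the first $c(g)<2^{|F|}$ for all $g\neq1$. So they are not isospectral on forms.

Now let $F$ be admissible. An element of odd order has no eigenvalue $-1$, so $F$ is a $2$-group. Suppose that an abelian normal subgroup $A$ is not elementary. The nontrivial normal subgroup $\{a^2:a\in A,\ a^4=1\}$ then contains a central involution $z=g^2$, with $g\in A$. Take the following $F$-tori:
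\begin{itemize}
\item $T_1$, induced from a torus on which $A$ acts freely by translations;
\item $T_2$, a Bieberbach $F/A$-torus;
\item $T_3=\Ind_{\langle z\rangle}^F(\R/\Z)$, where $z$ acts on $\R/\Z$ by $-1$.
\end{itemize}
Then $F$ acts freely on $T_1\times T_2$, and its linear action on $T_3$ is faithful. On $T_1\times T_2$ we have $B_g=I$, and on $T_3$ we have $B_g^2=-I$. Thus $F\backslash(T_1\times T_2\times T_3)$ is an $F$-manifold that is not balanced, a contradiction.

(ii) Let $E$ be the Frattini subgroup, and let $V$ be a faithful real representation in which some $g\ne1$ has no eigenvalue $-1$. Since $g^2\in E$, the order of $g$ is $4$ and $V^{g^2}=V^g$. Any conjugate of $g$ has the form $ge$ with $e\in E$. It acts on the $E$-stable space $V^{g^2}$ as $e$ does, so $(ge)^2$ acts trivially there. By dimensions, the commuting involutions $(ge)^2$ and $g^2$ have the same fixed space, so they are equal. Hence $e$ commutes with $g$. The conjugates of $g$ therefore generate an abelian normal subgroup that is not elementary.

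(iii) Let $x_1,\dots,x_d$ be a basis of $\Phi$ and let $X$ be the Cayley graph of $Q$, with edges from $q$ to $qx_i$. The normal subgroup $E=\Psi/\Psi^2$ of $F$ is the space of cycles $H_1(X;\F_2)$, which we write additively. Conjugation corresponds to the left action of $Q$ on $X$. We claim that if $h\in F$ maps to an involution $s\in Q$, then
\begin{equation}\label{claim}
E^Q\subset(1+s)E\qquad\text{and}\qquad h^2\notin(1+s)E.
\end{equation}

Consider the double covering $X\to\langle s\rangle\backslash X$, with monodromy $\varepsilon:H_1(\langle s\rangle\backslash X;\F_2)\to\F_2$. The image of $E$ downstairs is $\ker\varepsilon$. So the full preimage of a cycle $c$ lies in $(1+s)E$ if and only if $\varepsilon(c)=0$. Now $h^2$ is the preimage of the loop defined by a word for $h$, and this loop has $\varepsilon=1$.

On the other hand, $E^Q$ is spanned by the cycles $z_i$, where $z_i$ is the sum of all edges labelled $x_i$. Each $z_i$ is the preimage of a cycle $c_i$, and consists of $[Q:\langle x_i\rangle]$ disjoint circuits. This number is even, since $Q$ is a noncyclic $2$-group. Hence $s$ preserves an even number of these circuits, which means that $\varepsilon(c_i)=0$. This proves \eqref{claim}. In particular $h^2$ is not central.

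Let $V$ be a faithful real representation of $F$ and let $g\neq1$. We show that $g$ has eigenvalue $-1$. This is clear if $g\in E$. Otherwise the image of $g$ in $Q$ has order $\ell\ge2$. Put $h=g^{\ell/2}$ and $e=h^2$, and let $s$ be the image of $h$ in $Q$. For a linear form $\chi$ on $E$, let $V_\chi$ be the subspace on which each $y\in E$ acts by $(-1)^{\chi(y)}$.

By \eqref{claim}, the vectors $qe+q'e$, for $q,q'\in Q$, span a nonzero $Q$-module. It contains some nonzero $z\in E^Q$. Since $V$ is faithful, there is a $\chi$ with $\chi(z)=1$ and $V_\chi\ne0$. Then $\chi(qe)$ is not constant in $q$. Replacing $\chi$ by a $Q$-conjugate, we may assume that $\chi(e)=0$.

Since $z\in(1+s)E$, the form $\chi$ is not fixed by $s$. As $\ell$ is a power of $2$, the spaces $g^iV_\chi$, $0\le i<\ell$, are therefore distinct weight spaces of $E$. For $0\ne v\in V_\chi$ we have $g^\ell v=v$, so $\sum_{i=0}^{\ell-1}(-1)^ig^iv$ is a nonzero vector on which $g$ acts by $-1$.
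\end{proof}

\section{Examples and counterexamples}

\begin{ejem}
For $Q=\Z_2^2$ and $d=2$, the graph $X$ has four vertices and eight edges, so $E\simeq\Z_2^5$. Theorem \ref{groups} gives a nonabelian admissible group $F$ of order $128$. Every $F$-manifold has $d_f(M,4\pi^2\mu)=2^{n-7}|\Lambda^*_\mu|$, exactly as a $\Z_2^7$-manifold does.

A group that is not admissible may still have balanced manifolds. For instance, the map $x\mapsto(x_2,-x_1,-x_3,x_4+\frac14)$ of $\Z^4\backslash\R^4$ defines a balanced $\Z_4$-manifold. It is isospectral on forms to every $\Z_2^2$-manifold with lattice $\Z^4$. One such pair appears in \cite[Example 5.8]{MR1}, where it is shown to be isospectral in degrees $1$ and $3$.
\end{ejem}

\begin{ejem}
Let $N$ be a product of $r$ round spheres of odd dimensions at least $3$. The harmonic forms on $N$ are parallel, and they form the exterior algebra on the $r$ volume forms. An isometry $g$ acts on these by a signed permutation matrix $B_g$. By Theorem \ref{cover}, a free quotient $M=G\backslash N$ satisfies \eqref{divide} if and only if $B_g$ has eigenvalue $-1$ for all $g\ne1$.

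Similarly, the antipodal map of $S^2$ has trace zero on parallel forms. Hence the nonorientable manifold $\R P^2\times S^2$ and the orientable manifold $\{\pm I\}\backslash(S^2\times S^2)$ are isospectral on forms.
\end{ejem}

\begin{ejem}\label{warped}
Here we show that \eqref{divide} does not imply $P(N)=d\,P(M)$ in general. Let $\varphi=x_1^2-x_2^2$ on the round sphere $S^2$, and give $N=S^2\times S^1$ the metric $g_{S^2}+e^{2\varphi}d\vartheta^2$. The map $g(x,\vartheta)=(-x,-\vartheta)$ is a free, orientation preserving, isometric involution. Let $M=\langle g\rangle\backslash N$. The harmonic $1$-forms on $N$ are the multiples of $d\vartheta$, whose length is not constant. So there are no nonzero parallel forms of degree $1$ or $2$, and $P(N)=P(M)=2$.

Nevertheless, $g$ has trace zero on every eigenspace. Indeed, $g$ exchanges the Fourier modes $e^{im\vartheta}$ and $e^{-im\vartheta}$, so only the $S^1$-invariant forms contribute. These are the orthogonal sum of $\mathcal A=\Omega^*(S^2)$ and $\mathcal A'=\Omega^*(S^2)\wedge d\vartheta$. Both summands are stable under $d$, hence under $d^*$. Up to a common constant, the squared norms of $\alpha$ and $\alpha\wedge d\vartheta$ are $\int_{S^2}|\alpha|^2e^{\varphi}$ and $\int_{S^2}|\alpha|^2e^{-\varphi}$.

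Let $\sigma$ exchange $x_1$ and $x_2$, so that $\varphi\circ\sigma=-\varphi$. Then $J\alpha=\sigma^*\alpha\wedge d\vartheta$ is an isometry of $\mathcal A$ onto $\mathcal A'$ that commutes with $d$, and therefore with $\Delta_f$. Since $g^*J=-Jg^*$, the traces on $\mathcal A$ and $\mathcal A'$ cancel. Thus \eqref{divide} holds with $d=2$.
\end{ejem}

\begin{ejem}\label{eighty}
Let $F=\Z_2^4\rtimes\Z_5$, with nontrivial action, and $F'=\Z_2^4\times\Z_5$. Both groups have order $80$. We claim that no $F$-manifold $M$ is isospectral on forms to an $F'$-manifold $M'$. Since $F$ has $15$ involutions and $64$ elements of order $5$, we have $w(M)=65$ by \eqref{odd}. By Theorem \ref{criterion} it suffices to show that $w(M')\ne65$.

Let $V$ be the rational holonomy representation of $M'$ and let $c$ generate $\Z_5$. Let $S\le\Z_2^4$ be the subgroup acting trivially on $V^c$. Involutions contribute nothing to $w(M')$, and neither does $sc^i$ if $s\notin S$. For $s\in S$, the $(-1)$-eigenspace of $s$ is $c$-stable and has no nonzero $c$-fixed vector. So its dimension is $4e(s)$, with $e(s)\ge1$ if $s\neq1$, and for $1\le i\le4$ the element $sc^i$ contributes $5^{e(s)}$. Hence
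$$w(M')=1+4\sum_{s\in S}5^{e(s)}.$$
This equals $65$ only if $S\simeq\Z_2^2$ and $e(s)=1$ for all three involutions. The isotypic spaces of the three nontrivial characters of $S$ then have dimensions $4e_1,4e_2,4e_3$, where the $e_i$ are integers with $e_i+e_j=1$ for all $i\ne j$. This is impossible.
\end{ejem}

\section{Large families of manifolds isospectral on forms}

We first construct families with prescribed holonomy groups. For groups of odd order no element has eigenvalue $-1$, so we have to match the terms of \eqref{heat} instead of making them vanish.

\begin{teo}\label{nilp}
For each $\nu\ge1$ there is a family of compact flat manifolds, mutually isospectral on forms and on functions, in which every nilpotent group of order $\nu$ occurs as a holonomy group. Consequently, two finite nilpotent groups are holonomy groups of flat manifolds isospectral on forms if and only if they have the same order.
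\end{teo}

For a group $F$ of order $p^k$, fix normal subgroups $1=F_0<F_1<\dots<F_k=F$ with $|F_j|=p^j$. The \emph{level} of $g\in F$ is the least $j$ such that $g\in F_j$.

\begin{lema}\label{level}
For each prime $p$ and each $k\geq1$ there are functions $\Theta_0,\dots,\Theta_k$ with the following property. Every group $F$ of order $p^k$ has a Bieberbach $F$-torus $T$, with a factor induced from the trivial subgroup, such that $\theta_T(g;t)=\Theta_j(t)$ for all $g$ of level $j$.
\end{lema}

\begin{proof}
Let $S_0$ be the quotient of the hyperplane $\sum x_i=0$ in $\R^p$ by its integer points. Let $\omega_0$ be the cyclic shift of coordinates and $\tau_0$ a translation of order $p$. On $S=S_0^{p-1}$ put $\omega=(\omega_0,\dots,\omega_0)$ and $\tau=(\tau_0,\tau_0^2,\dots,\tau_0^{p-1})$. For $p\nmid i$ we have $\theta_S(\omega^i;t)=1$, and $\beta(t)=\theta_S(\tau^i;t)$ does not depend on $i$. Let $\alpha(t)=\theta_S(1;t)$.

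For $u=\sum c_eY^e\in\Q[Y^{\pm1}]$ write $\alpha^u(t)=\prod_e\alpha(p^et)^{c_e/p^e}$, and define $\beta^u$ in the same way. Given functions $u,v:F\to\Q[Y^{\pm1}]$, we say that an $F$-torus has \emph{type} $(u,v)$ if $\theta(g;\cdot)=\alpha^{u(g)}\beta^{v(g)}$ for all $g$. Types add under products, and rescaling the metric by $p^{\mp1}$ multiplies the type by $(pY)^{\pm1}$.

\smallskip
\emph{Step 1: basic pairs.} Put $m=p^k$ and let $G$ be a quotient of $F$. For $g\in G$ of order $p^e$ put $r(g)=Y^e$. By \eqref{ind}, the torus $\Ind_1^GS$ has type $|G|(r,0)$.

Let $\mathcal C$ be a conjugation invariant set of subgroups of order $p$ in $G$. Put $\chi(g)=1$ if $\langle g\rangle$ contains a member of $\mathcal C$, and $\chi(g)=0$ otherwise. The disjoint union of the sets $G/C$, $C\in\mathcal C$, has $|\mathcal C||G|/p$ points. A point $xC$ lies on a $g$-cycle of length $p^{e-1}$ if $xCx^{-1}\le\langle g\rangle$, and on one of length $p^e$ otherwise. There are $\chi(g)|G|/p$ points of the first kind. Let a generator of each $C$ act on $S$ by $\omega$, respectively by $\tau$. By \eqref{ind}, the torus $\prod_{C\in\mathcal C}\Ind_C^GS$ then has type
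$$\tfrac{|G|}p\big((|\mathcal C|-\chi)r,\ 0\big),\qquad\text{respectively}\qquad\tfrac{|G|}p\big((|\mathcal C|-\chi)r,\ \chi r/Y\big).$$
Since $|\mathcal C|\le m$, we can take products of these tori and of $\Ind_1^GS$ to realize $m$ times each of the following \emph{basic pairs}:
$$(r,0),\qquad((m-\chi)r,0),\qquad((m-\chi)r,\chi r/Y),$$
and also $((1-\chi)r,0)$ when $|\mathcal C|=1$.

By a \emph{positive combination} we mean a linear combination of basic pairs whose coefficients are Laurent polynomials in $Y$ with nonnegative integer coefficients. It becomes a type after multiplication by a power of $p$ that depends only on $m$ and on those coefficients. Let $\delta_j$ be the characteristic function of $F_j$. We shall find a positive combination whose two entries are linear combinations of the $\delta_j$, all coefficients depending only on $p$ and $k$.

\smallskip
\emph{Step 2: the second entry.} Let $r_j$ be the function $r$ for $G_j=F/F_j$, so that $r_k=\delta_k=1$. For $j<k$, let $\zeta_j$ be the function $\chi$ for the central subgroup $F_{j+1}/F_j$ of $G_j$. Let $\eta_j$ be the function $\chi$ for the set of all other subgroups of order $p$ in $G_j$. Then $\delta_j+\zeta_j+\eta_j=1$.

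Put $a_j=\zeta_jr_{j+1}$ and $a'_j=\eta_jr_{j+1}$. In passing from $G_j$ to $G_{j+1}$, the order of $g$ is divided by $p$ if $\zeta_j(g)=1$, and is unchanged otherwise. Hence
\begin{equation}\label{rj}
r_j=\delta_j+Ya_j+a'_j,\qquad r_{j+1}=\delta_j+a_j+a'_j.
\end{equation}
With $s_j=(2m-1)r_j+\delta_j$, the following are positive combinations:
\begin{align*}
(s_j,a_j)&=((m-\zeta_j)r_j,\ \zeta_jr_j/Y)+((m-\eta_j)r_j,\ 0),\\
(Ys_j,a'_j)&=Y((m-\eta_j)r_j,\ \eta_jr_j/Y)+Y((m-\zeta_j)r_j,\ 0).
\end{align*}
Define
$$(u,v)=(r_0,0)+Y(s_0,a_0)+(Ys_0,a'_0)+\sum_{j=0}^{k-1}(1+Y)^j\big[(s_j,a_j)+Y(Ys_j,a'_j)\big].$$
By \eqref{rj} we have $Ya_0+a'_0=r_0-\delta_0$ and $a_j+Ya'_j=(1+Y)r_{j+1}-r_j-Y\delta_j$. The sum telescopes, and we obtain
$$v=(1+Y)^k\delta_k-\delta_0-Y\sum_{j=0}^{k-1}(1+Y)^j\delta_j.$$

\smallskip
\emph{Step 3: the first entry.} The function $u$ is a combination of the $r_j$ and the $\delta_j$, with nonnegative coefficients that do not depend on $F$. We remove the $r_j$ one at a time.

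The pair $(\delta_j+a'_j,0)=((1-\zeta_j)r_j,0)$ is basic. So is $(mr_{j+1}-a'_j,0)=((m-\eta_j)r_{j+1},0)$. Indeed, $\eta_j$ is also the function $\chi$ for the set of those subgroups of order $p$ in $G_{j+1}$ whose preimage in $G_j$ is not cyclic. By \eqref{rj},
$$r_j+Y(\delta_j+a'_j)+(mr_{j+1}-a'_j)=\delta_j+(Y+m)r_{j+1}.$$
Thus, by adding basic pairs with second entry zero, we may replace $r_j$ in $u$ by $\delta_j+(Y+m)r_{j+1}$. We do so for $j=0,\dots,k-1$ in turn. Since $r_k=\delta_k$, this gives the required combination.

\smallskip
Up to scale, the resulting torus $T$ has the factor $\Ind_1^FS$, so $g\mapsto B_g$ is injective. Because of the terms $a_0$ and $a'_0$, it also has, for each $C\le F$ of order $p$, a factor $\Ind_C^FS$ built with $\tau$. The group $C$ acts freely on this factor. Hence $F$ acts freely on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
A nilpotent group $F$ is the product of its Sylow subgroups. Let $T$ be the product of the tori that Lemma \ref{level} assigns to them. This is a Bieberbach $F$-torus. The function $\theta_T(g;t)$, and hence $n_g$, depends only on the levels of the Sylow components of $g$. The number of elements with given levels depends only on $\nu$. So the heat trace of $F\backslash T$ on functions does not depend on $F$.

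If the $2$-component of $g$ has positive level, then $B_g$ has eigenvalue $-1$ on the factor induced from the trivial subgroup of the Sylow $2$-subgroup. Otherwise $g$ has odd order, and $\det(I+B_g)=2^{n_g}$ by \eqref{odd}. Thus \eqref{heat} does not depend on $F$ either. Equality of the orders is necessary by Theorem \ref{criterion}.
\end{proof}

We now turn to the size of the families in a given dimension. It is suggested in \cite[Remark 4.7]{MPR} that the groups $\Z_2^k$ with $n/2\le k<n-1$ should give larger families than the one found there for $k=n-1$. We obtain such a family by combining the triangular construction of \cite{LS,MPR} with a random choice, as in the Gilbert--Varshamov bound for codes.

\begin{teo}\label{count}
Let $L=\log_23$ and
$$c=\frac{3L^2-4L}{4L^2-4L-2}=0.7002\ldots$$
For all large $n$ there are at least $2^{cn^2-O(n\log n)}$ pairwise nonhomeomorphic compact flat $n$-manifolds that are isospectral on forms. They have lattice $\Z^n$ and holonomy group $\Z_2^k$, with $k=(0.599\ldots)n+O(1)$.
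\end{teo}

\begin{proof}
Put
$$m=\Big\lfloor\frac{(L-1)n}{2L^2-2L-1}\Big\rfloor,\qquad a=n-m,\qquad r=\lfloor(2-L)m\rfloor-3,\qquad k=a+r.$$
Then $m=(0.684\ldots)n+O(1)$ and $k$ is as stated. Given linear forms $x_i,y_i$, $1\le i\le n$, on $U=\F_2^k$, let $u\in U$ act on $\Z^n\backslash\R^n$ by
$$\xi_i\longmapsto(-1)^{x_i(u)}\xi_i+\tfrac12y_i(u).$$
An element $u$ has no fixed point if $x_i(u)=0$ and $y_i(u)=1$ for some $i$.

Choose $y_1,\dots,y_a$ linearly independent, which can be done in at least $2^{ka-2}$ ways. Choose $x_1=0$ and $x_i\in y_{i-1}+\langle y_1,\dots,y_{i-2}\rangle$ for $2\le i\le a$, in $2^{(a-1)(a-2)/2}$ ways. These $x_i$ are distinct. Let $U_0$ be the common kernel of $y_1,\dots,y_a$, which has dimension $r$. If $u\notin U_0$, the first $i$ with $y_i(u)=1$ has $x_i(u)=0$, so $u$ has no fixed point.

Choose the remaining $m$ pairs $(x_i,y_i)$ uniformly at random. The probability that some nonzero $u\in U_0$ has a fixed point is at most $2^r(3/4)^m\le\frac18$. The probability that the $x_i$ do not span $U^*$ is at most $2^{k-m}$, and the probability that two of them coincide is at most $n^22^{-k}$. So for large $n$, at least half of the $2^{2km}$ choices give a Bieberbach $U$-torus with distinct $x_i$. All the quotients are isospectral on forms by Theorem \ref{balanced}.

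If two quotients are homeomorphic, then by Bieberbach's theorem their fundamental groups are conjugate by an affine map. Its linear part preserves $\Z^n$. It also permutes the coordinate axes, which are the weight spaces of the holonomy groups, so it is a signed permutation. Its translation part can only replace some of the $y_i$ by $y_i+x_i$. Allowing for an automorphism of $U$, each homeomorphism class thus arises from at most $2^{k^2}\,n!\,2^n$ choices. Up to $O(n\log n)$, the binary logarithm of the number of classes is therefore at least
$$ka+\tfrac12a^2+2km-k^2=Lm\big(a+(2-L)m\big)+\tfrac12a^2+O(n)=cn^2+O(n).\qedhere$$
\end{proof}

\begin{rem}\label{open}
(i) We do not know whether Theorem \ref{balanced}(iii) holds for $n\ge14$. In that range the quadratic form in the curvature used in the proof is indefinite.

(ii) We have no purely group theoretic description of the admissible groups outside the class covered by Theorem \ref{groups}(ii).

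(iii) We have not proved that the constant $c$ in Theorem \ref{count} is optimal.
\end{rem}

\begin{thebibliography}{MPR}

\bibitem[AK]{AK} L. Auslander, M. Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. \textbf{65} (1957), 411--415.

\bibitem[Ch]{Ch} L. Charlap, \emph{Bieberbach groups and flat manifolds}, Springer, 1986.

\bibitem[Cn]{Cn} S.-S. Chern, \emph{On a generalization of K\"ahler geometry}, in Algebraic geometry and topology, Princeton Univ. Press, 1957, 103--121.

\bibitem[DR]{DR} P. G. Doyle, J. P. Rossetti, \emph{Tetra and Didi, the cosmic spectral twins}, Geom. Topol. \textbf{8} (2004), 1227--1242.

\bibitem[GR]{GR} C. S. Gordon, J. P. Rossetti, \emph{Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal}, Ann. Inst. Fourier \textbf{53} (2003), 2297--2314.

\bibitem[LS]{LS} R. Lee, R. H. Szczarba, \emph{On the integral Pontrjagin classes of a Riemannian flat manifold}, Geom. Dedicata \textbf{3} (1974), 1--9.

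\bibitem[MPR]{MPR} R. J. Miatello, R. A. Podest\'a, J. P. Rossetti, \emph{$\Z_2^k$-manifolds are isospectral on forms}, arXiv:math/0408285 (2004).

\bibitem[MR1]{MR1} R. J. Miatello, J. P. Rossetti, \emph{Flat manifolds isospectral on $p$-forms}, J. Geom. Anal. \textbf{11} (2001), 649--667.

\bibitem[MR2]{MR2} R. J. Miatello, J. P. Rossetti, \emph{Length spectra and $p$-spectra of compact flat manifolds}, J. Geom. Anal. \textbf{13} (2003), 631--657.

\bibitem[Pa]{Pa} V. K. Patodi, \emph{Curvature and the fundamental solution of the heat operator}, J. Indian Math. Soc. \textbf{34} (1970), 269--285.

\bibitem[SW]{SW} U. Semmelmann, G. Weingart, \emph{The standard Laplace operator}, Manuscripta Math. \textbf{158} (2019), 273--293.

\bibitem[Su]{Su} T. Sunada, \emph{Spectrum of a compact flat manifold}, Comment. Math. Helv. \textbf{53} (1978), 613--621.

\bibitem[Ta]{Ta} S. Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. \textbf{25} (1973), 391--403.

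\end{thebibliography}

\end{document}
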